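\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Optimal Approximation of Nash Social Welfare under Submodular Utilities with a Sublinear Number of Agent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For submodular utilities, the sum of the agents' utilities can be approximated within the optimal factor $e/(e-1)\approx1.582$. For their geometric mean, the \emph{Nash social welfare (NSW)}, beating this factor is NP-hard even for identical agents, while the best published guarantee is $3.56$. A matching algorithm was known for a constant number of agents.

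We give a polynomial time algorithm with ratio $e/(e-1)+O((k/n)^{1/8})$ for $n$ agents who have $k$ distinct monotone submodular utility functions. Thus the factor $e/(e-1)+o(1)$ is attained whenever $k=o(n)$, with no restriction on the items. This also settles the approximability for identical agents and for every fixed $k$. The proof combines a sharp optimal stopping inequality for submodular functions with a coupling obtained from real stable polynomials. The case $k=\Theta(n)$ remains open.
\end{abstract}

\section{Introduction}

The Nash social welfare of an allocation is the geometric mean of the agents' utilities. It is harder to optimize over indivisible items than the arithmetic mean, since a single agent who is left with nothing brings it to zero.

Cole and Gkatzelis \cite{CG} found the first constant factor approximation, for additive utilities. The factor was later reduced to $e^{1/e}$ \cite{BKV} and recently to slightly less \cite{Vis}. Anari, Mai, Oveis Gharan and Vazirani \cite{AMOV} took up utilities with decreasing marginals and obtained a factor $2$ when they are separable and piecewise-linear concave. Without separability one arrives at submodular utilities. For these, Li and Vondr\'ak \cite{LV} obtained the factor $380$, Garg et al.\ \cite{GHLVV} obtained $4+\eps$, and Bei et al.\ \cite{BFHLZ}, building on \cite{FHLZ}, obtained $3.56+\eps$.

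For the sum of submodular utilities the right answer is $e/(e-1)$ \cite{Von,KLMM}. The basic question is whether the geometric mean costs anything more. Garg, Kulkarni and Kulkarni \cite{GKK} proved that any constant factor below $e/(e-1)$ is NP-hard for NSW, even if all agents have the same utility function. They also matched this bound for a constant number of agents, by enumerating the placement of the valuable items. To our knowledge, no matching algorithm was known for an unbounded number of agents, not even identical ones. For comparison, identical additive utilities admit a PTAS \cite{NR}, and max-min allocation with identical submodular utilities has a $5/2$-approximation \cite{Boe}.

We show that the geometric mean costs nothing more when the population is large compared with the number of different preferences in it.

\subsection{Problem Formulation}

There is a set $M$ of $m$ items, and there are $n$ agents divided into $k$ given \emph{types}. The $n_t$ agents of type $t$ share a monotone submodular utility function $u_t:2^M\to\mathbb{Q}_{\ge0}$ with $u_t(\emptyset)=0$, given by a value oracle. Every instance has this form with $k\le n$. An allocation gives disjoint bundles $S_a$ to the agents. Writing $t(a)$ for the type of agent $a$, let
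\[
\OPT=\max_{S_1,\dots,S_n}\ \sum_{a=1}^n\ln u_{t(a)}(S_a).
\]
The optimal NSW is $e^{\OPT/n}$, which we may assume to be positive. Polynomial time means polynomial in $n$, $m$ and the bit length of the oracle's answers. We write $f(j)=f(\{j\})$, $f(j\mid R)=f(R+j)-f(R)$, and
\[
\theta=1-1/e .
\]

\subsection{Contributions}

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm that, with high probability, approximates NSW under monotone submodular utilities within a factor
\[
\frac{e}{e-1}+O\big((k/n)^{1/8}\big).
\]
The hidden constant and the exponent of the running time are absolute.
\end{theorem}

The items may all be different, and one item may account for any share of an agent's utility. Indivisibility therefore does not fade as $n$ grows.

\begin{corollary}\label{cor:fixed}
For every fixed $k$ and $\eps>0$, NSW with $k$ types of submodular agents has a randomized polynomial time $(e/(e-1)+\eps)$-approximation. Any constant factor below $e/(e-1)$ is NP-hard, already for $k=1$.
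\end{corollary}

\begin{proof}
If $n$ exceeds a suitable constant times $k/\eps^8$, apply Theorem~\ref{thm:main}. Otherwise $n$ is a constant, and \cite{GKK} gives an $(e/(e-1)+\eps)$-approximation. The hardness is \cite[Theorem~4.1]{GKK}.
\end{proof}

We do not settle the question for all instances. When $k$ is a constant fraction of $n$, Theorem~\ref{thm:main} gives only a large constant, which does not improve on \cite{BFHLZ}.

\subsection{Techniques}

Independent rounding of a fractional allocation gives an agent a $\theta$ fraction of her target in expectation. This uses up the entire loss we can afford. Since the logarithm is concave, any variance then takes us over the bound. Some variance is unavoidable, because the attainable utilities are discrete.

\paragraph{Optimal Stopping.}
We let the items arrive in a Poisson stream, as in the analysis of the correlation gap in \cite{CCPV}. Agents of one type take turns reading the same stream. A lucky agent stops early and leaves time for an unlucky one, so only the \emph{expected} reading time has to be $1$. What remains is the loss from a last item that overshoots. By submodularity, an item that is large at the end was at least as large all along, and in the early stage large items make progress faster than small ones with the same total value. We prove that this gain always pays for the overshoot.

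\paragraph{Real Stability.}
Some agents should receive a single item of very high value. Their contributions are unbounded, so these items must be assigned with exactly the right marginals and in exactly the right numbers. The streams, on the other hand, need independence. We reconcile the two with a coefficient bound for real stable polynomials \cite{Gur,AO}. In \cite{AOSS,AMOV} such bounds estimate the expected product of utilities. Here one bounds a relative entropy, and Marton's coupling \cite{Mar} then shows that independent rounding can be made exact by moving $o(n)$ items.

\paragraph{The Relaxation.}
Our linear program uses Wolsey's covering inequalities \cite{Wol}. We do not separate over them exactly. In the manner of \cite{CFLP}, the rounding either succeeds or finds a violated one. Protecting each agent by one matched item is a standard device for NSW \cite{GHLVV,FHLZ}, and maximum entropy matchings are used for that purpose in \cite{CFHLZ}.

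\subsection{Overview of the Paper}

Section~\ref{sec:stop} proves the stopping inequality and Section~\ref{sec:stable} proves the coupling lemma. They can be read independently. Section~\ref{sec:alg} gives the relaxation and the rounding, and proves Theorem~\ref{thm:main}.

\section{The Stopping Inequality}\label{sec:stop}

Let $f:2^M\to[0,1]$ be monotone and submodular with $f(\emptyset)=0$. Each item $j$ arrives according to an independent Poisson process of rate $x_j\ge0$, and $R_s$ is the set of items seen by time $s$. Call a set $R$ \emph{covered} if
\[
\sum_j x_j f(j\mid R)\ge1-f(R).
\]
The \emph{payoff} $\varphi(R)$ is $\ln f(R)$ if $R$ is covered, and $0$ otherwise. (An uncovered set will give our algorithm a cutting plane, so it counts as a success.) A possibly randomized stopping time is \emph{admissible} if it stops no later than the first time at which $R_s$ is uncovered or $f(R_s)\ge\theta$.

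\begin{theorem}\label{thm:stop}
For every $\eps>0$ there is an admissible stopping time $\tau$ with
\[
\Ex\tau\le1+\eps/2,\qquad \Ex\tau^2\le5,\qquad \Ex\varphi(R_\tau)\ge\ln\theta-\eps .
\]
\end{theorem}

We prove it through a Lagrangian version. Fix $\lambda>0$, and let $J(R)$ be the supremum of $\Ex[\varphi(R_\tau)-\lambda\tau]$ over admissible $\tau$ when the process starts from the set $R$.

\begin{proposition}\label{prop:J}
For every $\lambda>0$ we have $J(\emptyset)\ge\ln\theta-\lambda$.
\end{proposition}

\subsection{Preliminaries}

\begin{fact}\label{fact:verify}
Let $\Pi\le0$ be a real function on the supersets of a set $R^0$. Suppose that each covered $R\supseteq R^0$ either has $\Pi(R)\le J(R)$, or has $f(R)<\theta$ and
\begin{equation}\label{eq:drift}
\sum_j x_j\big(\Pi(R+j)-\Pi(R)\big)\ge\lambda .
\end{equation}
Then $\Pi(R^0)\le J(R^0)$.
\end{fact}

\begin{proof}
We show $\Pi(R)\le J(R)$ by downward induction on $R$. Uncovered sets have $J(R)=0$. When \eqref{eq:drift} applies, waiting for one new item gives $J(R)\ge\big(\sum_{j\notin R}x_jJ(R+j)-\lambda\big)/\sum_{j\notin R}x_j\ge\Pi(R)$.
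\end{proof}

Let $0<b\le\theta$, and let $F$ be increasing on $[0,b]$ with $F(b)\le\ln b$. Define $\widehat F=\max(F,\ln)$ on $[0,b]$ and $\widehat F=\ln$ on $[b,1]$. Then $\widehat F\le0$. Our potentials have the form $\Pi(R)=\widehat F(v)$ with $v=f(R)$. Since $J(R)\ge\ln v$, we need only consider \emph{active} sets, namely covered sets with $v<b$ and $F(v)>\ln v$.

\begin{fact}\label{fact:extend}
Let $v<b$. If $h$ is convex on $[v,1]$, $h\le F$ on $[v,b]$, and $h(1)\le0$, then $h\le\widehat F$ on $[v,1]$.
\end{fact}

\begin{proof}
The convex function $h-\ln$ is nonpositive at $b$ and at $1$.
\end{proof}

The natural potential for infinitesimal items, and its excess over the logarithm, are
\[
A(v)=\ln\theta-\lambda-\lambda\ln(1-v),\qquad D(v)=A(v)-\ln v .
\]
The function $D$ is convex, tends to $+\infty$ at $0$, and vanishes at $\theta$. Let $\alpha\le\theta$ be its smallest zero. Then $D$ is decreasing on $(0,\alpha]$. Put $\ell^*=D(\min(\alpha,e^{-\lambda}))\ge0$.

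\subsection{Main Proof}

We first bound the loss from overshooting, and then show that it is repaid.

\begin{lemma}\label{lem:crude}
If $f(R)\le\alpha$, then $J(R)\ge A(f(R))-\ell^*$.
\end{lemma}

\begin{proof}
Take $b=\min(\alpha,e^{-\lambda})$ and $F=A-\ell^*$, so that $F(b)=\ln b$. At an active set, the tangent $h(z)=F(v)+\lambda(z-v)/(1-v)$ has $h(1)\le\ln b+\lambda\le0$. Thus $h\le\widehat F$ by Fact~\ref{fact:extend}, and \eqref{eq:drift} follows because the set is covered. Hence $J(R)\ge\widehat F(f(R))$. Since $D$ is decreasing, $\widehat F\ge A-\ell^*$ on all of $[0,\alpha]$.
\end{proof}

If $\alpha\le e^{-\lambda}$, then $\ell^*=0$ and Proposition~\ref{prop:J} follows. \emph{From now on assume $e^{-\lambda}<\alpha$.} Then
\[
0<\ell^*=\ln\theta-\lambda\ln(1-e^{-\lambda}).
\]
The function $\ln z\,\ln(1-z)$ increases up to $z=1/2$ and decreases afterwards. So the right side increases up to $\lambda=\ln2$ and then decreases. It vanishes at $\lambda=1$, and hence $\lambda<1$ and $\alpha>1/e$.

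Lemma~\ref{lem:crude} does not use submodularity, and alone it leads to the ratio $2^{\ln2}\approx1.617$. To do better we measure the coarseness of the remaining items by
\[
Q(R)=\sum_jx_j\,g\big(f(j\mid R)\big),\qquad g(\mu)=\frac{\mu^2}{1+\mu}.
\]
The function $g$ is increasing and convex on $[0,1]$. By submodularity, $Q(R)$ does not increase as $R$ grows. Also put
\[
K(v)=\frac1{(1-v)^2}+\frac2{3v(1-v)},\qquad \kappa=\Big(\frac{2\sinh(\lambda/2)}{\lambda}\Big)^2\ge1 .
\]
The derivative of $K$ has the sign of $v^2+3v-1$, so $K$ is increasing on $[1/e,1)$.

\begin{fact}\label{fact:chi}
Let $\chi(w)=w-\ln(1+w)$. For $w>0$ and $0\le\rho\le1$,
\[
\frac{\chi(\rho w)}{\chi(w)}\le\rho^2\,\frac{1+2w/3}{1+2\rho w/3},
\]
and the right side is nondecreasing in both $\rho$ and $w$.
\end{fact}

\begin{proof}
It suffices that $\chi(w)(3+2w)/w^2$ be nondecreasing. By differentiation, this is equivalent to $\ln(1+w)\ge\frac{w(6+5w)}{2(1+w)(3+w)}$. The difference of the two sides vanishes at $0$ and has derivative $\frac{w^3}{(1+w)^2(3+w)^2}\ge0$. The last assertion is immediate.
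\end{proof}

\begin{lemma}\label{lem:fine}
If $f(R^0)\le\alpha$, then $J(R^0)\ge A(f(R^0))-\kappa K(\alpha)Q(R^0)\,\ell^*$.
\end{lemma}

\begin{proof}
Let $r=K(\alpha)Q(R^0)$ and $\ell=\kappa r\ell^*$. If $r=0$, then $R^0$ is uncovered and $J(R^0)=0$. If $r\ge1$, use Lemma~\ref{lem:crude}. Otherwise put $r'=r/(1-r)$ and
\[
F(v)=-\lambda+E\big(A(v)-\ell+\lambda\big),\qquad
E(y)=\begin{cases}y&y\le0,\\ \frac{\lambda}{r'}\big(e^{r'y/\lambda}-1\big)&y>0.\end{cases}
\]
Then $F$ is increasing and convex, and $F\ge A-\ell$.

\emph{The threshold.} Let $y_0=\lambda+\ln\alpha>0$, and define $b<\alpha$ by $\lambda+\ln b=(1-r)y_0$. Regard $D$ as a function of $y=\lambda+\ln v\in[0,y_0]$. It decreases from $\ell^*$ to $0$, and its second derivative is $\lambda v/(1-v)^2\ge1/(\kappa\lambda)$. Therefore
\[
\ell^*\ge\frac{y_0^2}{2\kappa\lambda}\qquad\text{and}\qquad D(b)\le r\ell^*-r(1-r)\frac{y_0^2}{2\kappa\lambda}.
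\]
Together these give $D(b)+r(1-r)y_0^2/(2\lambda)\le r\ell^*+r(\kappa-1)\ell^*=\ell$. Consequently
\[
A(b)-\ell+\lambda\le(1-r)y_0-r(1-r)\frac{y_0^2}{2\lambda}\le\frac{\lambda}{r'}\ln\Big(1+\frac{ry_0}{\lambda}\Big).
\]
Applying $E$ yields $F(b)\le\ln b$. Since $D(b)\le\ell$, we also have $\widehat F\ge A-\ell$ on $[0,\alpha]$. It remains to verify \eqref{eq:drift} at each active $R\supseteq R^0$.

\emph{The drift.} Let $v=f(R)$ and $\eta=(1-v)F'(v)$. The tangent to $F$ at $v$ is $h(z)=F(v)+\eta(z-v)/(1-v)$. Put $\xi=\max(h(1),0)$. The definition of $E$ gives $\eta-\lambda=r\xi$. We claim that
\begin{equation}\label{eq:claim}
\widehat F(z)\ge h(z)-\xi K(\alpha)\,g(z-v)\qquad(v\le z\le1).
\end{equation}
Given this, the left side of \eqref{eq:drift} is at least $\eta-\xi K(\alpha)Q(R)\ge\eta-r\xi=\lambda$, as required.

If $\xi=0$, then \eqref{eq:claim} is Fact~\ref{fact:extend}. Suppose $\xi>0$. Then $A(v)>-\lambda$, which together with $\lambda<1$ implies $v>1/e$. Let $H=h-\ln$. We need only consider $z>b$ with $H(z)>0$. The convex function $H$ has $H(v)>0$, $H(b)\le0$ and $H(1)=\xi>0$. Its minimizer $z_0$ therefore satisfies $v<z_0<z$ and $H(z_0)\le0$. Put
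\[
w=\frac{1-z_0}{z_0}\le\frac{1-v}{v},\qquad \rho=\frac{z-z_0}{1-z_0}\le\frac{z-v}{1-v}.
\]
Since $h$ has slope $1/z_0$, we have $H(z)=H(z_0)+\chi(\rho w)$ and $\xi=H(z_0)+\chi(w)$. With $\mu=z-v$, Fact~\ref{fact:chi} and $v<2/3$ give
\[
\frac{H(z)}{\xi}\le\frac{\chi(\rho w)}{\chi(w)}\le\frac{K(v)\,\mu^2}{1+2\mu/(3v)}\le K(\alpha)\,g(\mu).
\]
This proves \eqref{eq:claim}.
\end{proof}

The comparison of this loss with the early gain needs one numerical estimate.

\begin{lemma}\label{lem:numbers}
There is $\Gamma\ge\ell^*\max\{2.12\,\kappa K(\alpha),\,1/0.06\}$ such that
\begin{equation}\label{eq:Gamma}
\lambda\ln\Big(1+\frac\Gamma\lambda\Big)+\frac{\lambda^2}{2.12\,(2\lambda+\Gamma)}\le-\ln\theta=0.4586\ldots
\end{equation}
\end{lemma}

\begin{proof}
Use the following table.
\begin{center}
\begin{tabular}{c|cccc|c|c}
$\lambda$ & $\alpha\le$ & $K(\alpha)\le$ & $\kappa\le$ & $\ell^*\le$ & $\Gamma$ & left side of \eqref{eq:Gamma} $\le$\\ \hline
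$(0,\,0.625]$ & $\theta$ & 10.26 & 1.04 & 0.0203 & 0.460 & 0.453\\
$[0.625,\,0.67]$ & 0.60 & 9.03 & 1.04 & 0.0218 & 0.435 & 0.455\\
$[0.67,\,0.74]$ & 0.57 & 8.13 & 1.05 & 0.0218 & 0.395 & 0.455\\
$[0.74,\,0.8]$ & 0.52 & 7.02 & 1.09 & 0.0218 & 0.365 & 0.455\\
$[0.8,\,0.9]$ & 0.52 & 7.02 & 1.09 & 0.0187 & 0.315 & 0.451\\
$[0.9,\,1)$ & 0.52 & 7.02 & 1.09 & 0.0110 & 0.200 & 0.397
\end{tabular}
\end{center}
Each entry takes a single evaluation. A bound $\alpha\le\bar\alpha<\theta$ follows from $D(\bar\alpha)\le0$. Since $D(\bar\alpha)$ decreases in $\lambda$, this is checked at the left endpoint. Both $\kappa$ and the left side of \eqref{eq:Gamma} increase in $\lambda$, and are checked at the right endpoint. The bound on $\ell^*$ is checked at the point of the interval nearest to $\ln2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
The idea is that, early on, coarse items act as if the target $1$ were raised to $1+\zeta$. Let
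\[
\zeta(R)=\min\{0.06,\ Q(R)/2.12\},\qquad F_\zeta(v)=\ln\theta-\lambda-\lambda\ln\Big(1-\frac v{1+\zeta}\Big).
\]
Since $F_\zeta\le A$, we may take $b=\alpha$. Put $\Pi(R)=\widehat F_{\zeta(R)}(f(R))$, so that $\Pi(\emptyset)=\ln\theta-\lambda$. We check the hypothesis of Fact~\ref{fact:verify} at an active set $R$. Write $v=f(R)$, $\zeta=\zeta(R)$, and
\[
\sigma=-\ln\Big(1-\frac v{1+\zeta}\Big),\qquad\text{so that}\qquad 1-v=e^{-\sigma}\big(1-\zeta(e^\sigma-1)\big).
\]

Suppose first that $\sigma\ge\ln(1+\Gamma/\lambda)$. Then
\[
A(v)-F_\zeta(v)\ge\lambda\zeta(e^\sigma-1)\ge\zeta\Gamma\ge\ell^*\min\{1,\ \kappa K(\alpha)Q(R)\}.
\]
Hence $\Pi(R)\le J(R)$ by Lemmas~\ref{lem:crude} and~\ref{lem:fine}.

Now suppose that $\sigma<\ln(1+\Gamma/\lambda)$, and consider the convex function
\[
h(z)=F_\zeta(v)+\frac{\lambda}{1+\zeta-v}\Big(z-v+\frac{g(z-v)}{2.12}\Big).
\]
From $-\ln(1-w)\ge w+w^2/2$ and $1+\zeta-v\le1.06$ we get $h\le F_\zeta$ on $[v,\alpha]$. From $1-v\le e^{-\sigma}$ we get
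\[
h(1)\le\ln\theta+\lambda\Big(\sigma+\frac1{2.12\,(1+e^\sigma)}\Big)\le0 .
\]
The last step uses \eqref{eq:Gamma} and the fact that the bracket increases in $\sigma$. So $h\le\widehat F_\zeta$ by Fact~\ref{fact:extend}. Since $\zeta(R+j)\le\zeta$ and $F_\zeta$ is nonincreasing in $\zeta$, we have $\Pi(R+j)\ge h(f(R+j))$. The left side of \eqref{eq:drift} is thus at least
\[
\frac{\lambda}{1+\zeta-v}\Big(1-v+\frac{Q(R)}{2.12}\Big)\ge\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
Up to any admissible $\tau$, the process $(1-f(R_s))e^s$ is a supermartingale. Hence $\Pr[\tau>s]\le e^{1-s}$, which gives $\Ex\tau^2\le5$.

The finite pairs $(T,\Phi)=(\Ex\tau,\Ex\varphi(R_\tau))$ form a convex set. Suppose it misses the quadrant $\{T<1+\eps/2,\ \Phi>\ln\theta-\eps\}$. Then there are $\beta_1,\beta_2\ge0$, not both zero, such that all pairs satisfy
\[
\beta_2\Phi-\beta_1T\le\beta_2(\ln\theta-\eps)-\beta_1(1+\eps/2).
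\]
If both are positive, this contradicts Proposition~\ref{prop:J} with $\lambda=\beta_1/\beta_2$. If $\beta_2=0$, then $J(\emptyset)\le-\lambda(1+\eps/2)$, which contradicts it for large $\lambda$. If $\beta_1=0$, the inequality fails for the latest admissible stopping time, which has $\Phi\ge\ln\theta$.
\end{proof}

\section{A Coupling from Real Stable Polynomials}\label{sec:stable}

\subsection{Preliminaries}

A real polynomial is \emph{real stable} if it does not vanish when all its variables have positive imaginary part. Every product of nonzero affine forms with nonnegative coefficients is real stable. We use the following bound. It is the case of the main inequality of \cite{AO} in which one of the two polynomials is a monomial.

\begin{theorem}[\cite{Gur,AO}]\label{thm:cap}
Let $P(y_1,\dots,y_q)$ be real stable with nonnegative coefficients, and let $d_1,\dots,d_q$ be nonnegative integers. With $0^0=1$, the coefficient of $\prod_iy_i^{d_i}$ in $P$ is at least
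\[
\prod_{i=1}^q\frac{d_i^{d_i}e^{-d_i}}{d_i!}\cdot\inf_{y>0}\frac{P(y)}{\prod_iy_i^{d_i}} .
\]
\end{theorem}

\subsection{Main Proof}

Suppose each of finitely many elements $j$ independently receives a label $X_j\in\{0,1,\dots,q\}$, with $\Pr[X_j=i]=p_{ij}$. Suppose that $d_i=\sum_jp_{ij}$ is an integer for each $i\ge1$, and let $d=\sum_{i\ge1}d_i$. A labeling is \emph{exact} if it uses each label $i\ge1$ exactly $d_i$ times.

\begin{lemma}\label{lem:couple}
The labeling $X$ can be coupled with a random exact labeling $X'$ so that $\Pr[X'_j=i]=p_{ij}$ for all $i,j$, and
$\Ex\,|\{j:X_j\ne X'_j\}|\le2\,d^{3/4}q^{1/4}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of $X$, and put $\Delta=\sum_{i\ge1}\ln(d_i!\,e^{d_i}/d_i^{d_i})$. A term with $d_i\ge1$ is at most $1+\frac12\ln d_i\le\sqrt{d_i}$, so $\Delta\le\sqrt{qd}$.

Given real weights $w_{ij}$, let $w(X)=\sum_jw_{X_j,j}$ and
\[
P(y)=\prod_j\Big(p_{0j}e^{w_{0j}}+\sum_{i\ge1}p_{ij}e^{w_{ij}}y_i\Big).
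\]
The weighted AM--GM inequality gives $P(y)\ge e^{\langle w,p\rangle}\prod_iy_i^{d_i}$ for $y>0$. By Theorem~\ref{thm:cap},
\[
\sum_{X\text{ exact}}\pi(X)e^{w(X)}\ge e^{\langle w,p\rangle-\Delta}.
\]
Let $\nu$ range over the distributions on exact labelings in the support of $\pi$. The minimax theorem and the Gibbs variational formula give
\[
\min_\nu\sup_w\Big[\KL(\nu\|\pi)+\langle w,p\rangle-\Ex_\nu w(X)\Big]
=\sup_w\Big[\langle w,p\rangle-\ln\sum_{X\text{ exact}}\pi(X)e^{w(X)}\Big]\le\Delta .
\]
A minimizer $\nu$ must have marginals $p$, since otherwise the supremum is infinite. It also has $\KL(\nu\|\pi)\le\Delta$.

Generate $X'\sim\nu$ one element at a time. Let $p'_{ij}$ be the conditional probability that $X'_j=i$ given the earlier labels of $X'$. Draw $(X_j,X'_j)$ from a maximal coupling of $p_{\cdot j}$ and $p'_{\cdot j}$. Then $X\sim\pi$. The expected number of disagreements is at most
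\[
\Ex\sum_{j,\,i\ge1}|p'_{ij}-p_{ij}|
\le\Big(\Ex\sum_{j,\,i\ge1}\big(\sqrt{p'_{ij}}+\sqrt{p_{ij}}\big)^2\Big)^{1/2}
\Big(\Ex\sum_{j,\,i\ge0}\big(\sqrt{p'_{ij}}-\sqrt{p_{ij}}\big)^2\Big)^{1/2}.
\]
The first expectation on the right is at most $4d$. The second is at most $\Ex\sum_j\KL(p'_{\cdot j}\|p_{\cdot j})$, which equals $\KL(\nu\|\pi)\le\sqrt{qd}$ by the chain rule.
\end{proof}

\section{The Algorithm}\label{sec:alg}

Fix $\eps$ by $1/\eps=\max\{20,\lfloor(n/k)^{1/7}\rfloor\}$. Then $k=O(\eps^7n)$ and $\eps\ln(1/\eps)=O((k/n)^{1/8})$. It suffices to find an allocation whose sum of log-utilities is at least
\begin{equation}\label{eq:goal}
\OPT+n\ln\theta-O\big(\eps\ln(1/\eps)\big)\,n .
\end{equation}
As usual, we ignore the negligible errors from computing logarithms and sampling to polynomial precision.

\subsection{Upper Bound on OPT}

Let $u_{\min}$ be the least positive value $u_t(j)$, and let $u_{\max}=\max_tu_t(M)$. Let $\mathcal V$ be the set of integer powers of $1+\eps$ in $[u_{\min}/(1+\eps),u_{\max}]$. For a \emph{target} $V\in\mathcal V$, put $f_{tV}=\min(u_t/V,1)$. In the following program, $y_{tV}$ counts the agents of type $t$ with target $V$, and $x_{tVj}$ is their share of item $j$.
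\begin{equation}\label{eq:LP}
\begin{aligned}
\max_{x,y\ge0}\quad&\textstyle\sum_{t,V}y_{tV}\ln V\\
\text{s.t.}\quad&\textstyle\sum_Vy_{tV}=n_t&&\forall t,\\
&\textstyle\sum_{t,V}x_{tVj}\le1&&\forall j,\\
&\textstyle\sum_jx_{tVj}\,f_{tV}(j\mid R)\ge y_{tV}\big(1-f_{tV}(R)\big)&&\forall t,\,V,\,R\subseteq M.
\end{aligned}
\end{equation}
We call the last family the \emph{covering constraints}.

\begin{lemma}\label{lem:relax}
Program \eqref{eq:LP} has an integral solution of value at least $\OPT-\eps n$.
\end{lemma}

\begin{proof}
Take an optimal allocation. For an agent of type $t$ with bundle $S$, round $u_t(S)$ down to $V\in\mathcal V$. Add $1$ to $y_{tV}$ and to $x_{tVj}$ for each $j\in S$. The covering constraints hold because $\sum_{j\in S}f_{tV}(j\mid R)\ge f_{tV}(R\cup S)-f_{tV}(R)=1-f_{tV}(R)$.
\end{proof}

\subsection{Normalizing a Fractional Solution}

Fix a point of value at least $L$ that satisfies all constraints of \eqref{eq:LP}, except possibly the covering constraints. We first arrange that each type uses few targets, so that most agents share a target with many others.

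\begin{definition}
A \emph{lot} $c$ consists of a type $t$, a target $V_c$, a size $y_c>0$ and a vector $(x_{cj})_{j\in M}\ge0$. We write $f_c=f_{tV_c}$. The lot \emph{covers} $R$ if $\sum_jx_{cj}f_c(j\mid R)\ge y_c(1-f_c(R))$. It is \emph{trimmed} if $f_c(j)<\theta$ whenever $x_{cj}>0$.
\end{definition}

Besides lots, we use numbers $z_{tj}\ge0$ for agents of type $t$ who receive the single item $j$, where $u_t(j)>0$.

\begin{lemma}\label{lem:normal}
In polynomial time we can compute $z$ and $N\le10k/\eps$ trimmed lots such that:
\begin{enumerate}
\item $\sum_jz_{tj}+\sum_{c\text{ of type }t}y_c=n_t$ for all $t$, and $\sum_tz_{tj}+\sum_cx_{cj}\le1$ for all $j$;
\item $\sum_cy_c\ln V_c+\sum_{t,j}z_{tj}\ln(u_t(j)/\theta)\ge L$;
\item if a lot of type $t$ does not cover $R$, then the given point violates the covering constraint $(t,V,R)$ for some $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
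Start with $z=0$ and one lot for each positive $y_{tV}$. The three properties hold. Property 3 is preserved when we scale a lot, or add two lots of the same type and target. We need two further operations.

\emph{Trimming.} Let $X$ be the total of $x_{cj}$ over the items with $f_c(j)\ge\theta$, and let $s=\min(y_c,X)$. If $X>0$, then for each such item add $sx_{cj}/X$ to $z_{tj}$ and set $x_{cj}=0$. Decrease $y_c$ by $s$, and delete the lot if its size becomes $0$. Properties 1 and 2 are clearly preserved. So is property 3, because $f_c(j\mid R)\le1-f_c(R)$.

\emph{Diluting.} Replace a trimmed lot with target $V$ and size $y$ by one with the same vector, a target $V'\le V/20$, and size $3y/2$. We claim that a covered set $R$ stays covered. This is trivial unless $a=V'-u_t(R)>0$. Let $\mu_j=Vf_{tV}(j\mid R)$, which is below $\theta V$ on the support of the lot. Then
\[
V'\sum_jx_jf_{tV'}(j\mid R)=\sum_jx_j\min(\mu_j,a)\ge\frac{a}{\theta V}\sum_jx_j\mu_j\ge\frac{0.95}{\theta}\,ya\ge\frac32\,ya ,
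\]
which is the claim.

First trim all lots. Then repeat the following while some type has largest and smallest targets $V^+>10^4V^-$. Choose lots with these two targets, of sizes $y^+$ and $y^-$, and let $s=\min(y^+,2y^-)$. Split off a portion of size $s$ from the upper lot. Dilute it to the largest target $V'\le V^+/20$, and trim it. Discard a portion of size $s/2$ of the lower lot. Property 1 is preserved. Since $V'\ge V^+/21$ and $21^3<10^4$, the sum in property 2 changes by at least
\[
\tfrac{3s}2\ln V'-s\ln V^+-\tfrac s2\ln V^-\ge0 .
\]

Each step deletes a lot with an extreme target and creates at most one lot, strictly between the extremes. So a type never has more than $|\mathcal V|$ lots, and takes at most $|\mathcal V|^2$ steps. The numbers keep polynomial length, since every lot is a multiple of one of the polynomially many lots obtained by repeatedly trimming and diluting an entire initial lot. At the end, add together lots of equal type and target. Each type is left with at most $1+\log_{1+\eps}10^4\le10/\eps$ lots.
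\end{proof}

\subsection{Rounding}

If some lot does not cover $\emptyset$, we report this and stop. Assume that all lots cover $\emptyset$. Put
\[
G=\eps^{-3},\qquad C=1+\ln(8/\eps^2),\qquad \gamma_c=y_c/\lceil y_c\rceil,\qquad \psi_c(B)=\max\{\ln f_c(B),-C\}.
\]
Let $\delta_c$ be the largest number such that the items with $f_c(j)\ge\delta_c$ have total $x_{cj}$ at least $y_c$. These items are the \emph{anchors} of $c$. Since $c$ covers $\emptyset$, we have $\delta_c>0$.

\paragraph{Seats and Streams.}
Lot $c$ has $\lceil y_c\rceil$ \emph{seats}, each of which can serve one agent. It has two kinds of Poisson streams.
\begin{itemize}
\item There are $\lfloor(1-2\eps)y_c/G\rfloor$ \emph{main streams}, each serving its own $G$ seats. A main stream has length $(1+\eps)G$, and item $j$ has rate $x_{cj}/y_c$ in it.
\item Every seat has a \emph{reserve stream} of length $\eps\gamma_c$. Item $j$ has rate $x_{cj}/y_c$ in it if $f_c(j)\le\delta_c$, and rate $0$ otherwise.
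\end{itemize}
The lengths add up to at most $y_c$. We can therefore sample the streams so that no item appears in two of them, as follows. Independently for each item $j$, choose at most one \emph{owner}, picking lot $c$ with probability $x_{cj}$. Then send $j$ to at most one stream of its owner, so that each stream gets it with overall probability $p=\text{length}\times\text{rate}$. In that stream let $j$ arrive $i\ge1$ times with probability $e^{-p}p^{i-1}/i!$, at independent uniform times, and otherwise not at all. Each stream then has exactly the stated Poisson law.

A stream is \emph{faulty} if the items of some run of consecutive arrivals form a set that its lot does not cover.

\paragraph{Plans.}
A \emph{plan} consists of pairwise disjoint sets $P_t$ and $A_c$. The set $P_t$ contains items with $u_t(j)>0$. The set $A_c$ contains $\lfloor y_c\rfloor$ or $\lceil y_c\rceil$ anchors of $c$. For every type we require $|P_t|+\sum_{c\text{ of type }t}|A_c|=n_t$. An item is \emph{displaced} if it is owned by a lot $c$ and lies in a set of the plan other than $A_c$. The \emph{value} of the plan is
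\[
\sum_t\sum_{j\in P_t}\ln u_t(j)+\sum_c|A_c|\ln(\gamma_cV_c)-(C+1)\cdot\#\{\text{displaced items}\}.
\]
A plan of maximum value is a minimum cost flow, in which an item sends its unit to a type either directly or through a lot. Lemma~\ref{lem:plan} below shows that plans exist.

\paragraph{Algorithm.}
The procedure is given in Figure~\ref{fig:round}. Step 2 is a dynamic program over the sequence of arrivals. Step 5 is possible because lot $c$ keeps $|A_c|$ seats, and each seat that is not needy excludes only one item. The bundles are disjoint, and there are exactly $n_t$ of type $t$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{StreamRounding}

\textbf{Input:} The lots from Lemma~\ref{lem:normal}.

\textbf{Output:} An allocation, or a set that some lot does not cover.
\begin{enumerate}
\item Sample the owners and streams. If a stream is faulty, return an uncovered set.
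\item Cut each main stream into $G$ consecutive blocks, one per seat. The set $B$ of a seat consists of the items whose first arrival is in its block. Choose the cuts to maximize the sum of $\psi_c(B)$. Seats without a main stream have $B=\emptyset$. The set $U$ of a seat consists of the items in its reserve stream.
\item Compute a plan of maximum value. Give each item of $P_t$ to a separate agent of type $t$. Keep any $|A_c|$ seats of each lot $c$ for the other agents.
\item The \emph{head} of a seat is an item of $B$ with largest $f_c(j)$. A kept seat is \emph{needy} if $\psi_c(B)=-C$ or its head is displaced.
\item Give each needy seat of $c$ a distinct item of $A_c$, avoiding the heads of kept seats that are not needy. Call these items, and all displaced items, \emph{moved}.
\item A needy seat also receives the unmoved items of $U$. Every other kept seat receives the unmoved items of $B$.
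\end{enumerate}
\end{minipage}}
\caption{Rounding a Normalized Fractional Solution.}\label{fig:round}
\end{figure}

\paragraph{Approximation Guarantee.}
Give each seat of lot $c$ the \emph{score} $\psi_c(B)$ and the \emph{deficit}
\[
Z=\max\Big\{0,\ \ln\frac{\eps^2\gamma_c}{8\max(\delta_c,f_c(U))}\Big\}.
\]
So that these are defined on every run, let the score be $0$ if the seat's main stream is faulty, and let $Z=0$ if its reserve stream is faulty. Let $Y$ be the maximum value of a plan, plus all scores, minus all deficits.

\begin{lemma}\label{lem:det}
If no stream is faulty, the sum of log-utilities in the returned allocation is at least $Y$.
\end{lemma}

\begin{proof}
A kept seat that is not needy retains its head $j$. If it loses $r$ items of $B$, its bundle has $f_c$-value at least
\[
\max\{f_c(j),\ f_c(B)-rf_c(j)\}\ge f_c(B)/(r+1).
\]
So its log-utility is at least $\ln(\gamma_cV_c)+\psi_c(B)-r$.

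A needy seat has an anchor. If it loses $r$ items of $U$, its bundle has $f_c$-value at least
\[
\max\{\delta_c,\ f_c(U)-r\delta_c\}\ge\max\{\delta_c,f_c(U)\}/(r+1).
\]
So its log-utility is at least $\ln(\gamma_cV_c)-(C-1)-Z-r$.

The numbers $r$ sum to at most the number of displaced items plus the number of needy seats. Charge $1$ to each of these, so that every needy seat contributes $\ln(\gamma_cV_c)-C-Z$. Here $-C$ is the score of the seat unless its head is displaced, in which case we charge a further $C$ to the head. Each displaced item is charged at most $C+1$. Finally, including the seats that were not kept only lowers the bound, since scores are nonpositive and deficits are nonnegative.
\end{proof}

We now bound the three parts of $\Ex Y$.

\begin{lemma}\label{lem:plan}
Plans exist, and the expected maximum value of a plan is at least
\[
\sum_{t,j}z_{tj}\ln u_t(j)+\sum_cy_c\ln V_c-N-2(C+1)(n+N)^{3/4}(k+N)^{1/4}.
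\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:couple} with one label for each type and each lot. Choose $0\le a_{cj}\le x_{cj}$, supported on the anchors of $c$, with $\sum_ja_{cj}=y_c$. Using extra randomness, independently for each item, give $j$ the label $c$ with probability $a_{cj}$ and the label $t$ with probability $z_{tj}$, and otherwise the label $0$. By property 1 of Lemma~\ref{lem:normal}, we can do this so that label $c$ occurs only when $c$ owns $j$, and label $t$ only when $j$ has no owner.

For each lot $c$ with $y_c\notin\mathbb Z$, add a dummy element. It gets label $c$ with probability $\lceil y_c\rceil-y_c$, and otherwise the label of the type of $c$. The expected counts are now the integers $d_c=\lceil y_c\rceil$ and $d_t=n_t-\sum_{c\text{ of type }t}\lfloor y_c\rfloor$. Their sum is at most $n+N$.

Let $X'$ be the exact labeling from Lemma~\ref{lem:couple}. Its label classes, with the dummies removed, form a plan. In this plan $\Pr[j\in P_t]=z_{tj}$ and $\Ex|A_c|=y_c$. An item whose label is unchanged is not displaced. The bound follows, using $y_c\ln\gamma_c\ge y_c-\lceil y_c\rceil\ge-1$.
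\end{proof}

\begin{lemma}\label{lem:scores}
The expected total score of lot $c$ is at least $y_c\ln\theta-O(C\eps)\,y_c-O(\eps^{-5})$.
\end{lemma}

\begin{proof}
Fix a main stream and extend it to infinite length. Apply the stopping time of Theorem~\ref{thm:stop} to it $G$ times in succession, each time starting from the empty set. This gives independent durations $\tau_i$ and sets $R_i$. Let $W_i$ be the set of items that arrive before the $i$-th reading starts and no later than time $(1+\eps)G$. Then $W_i$ is independent of $R_i$, and contains any given item with probability at most $2G/y_c$.

Order $R_i$ arbitrarily. By submodularity, $f_c(R_i\setminus W_i)$ is at least the sum of the marginal values, in this order, of the items outside $W_i$. Hence the loss $\Lambda_i=f_c(R_i)-f_c(R_i\setminus W_i)$ has $\Ex\Lambda_i\le2G/y_c$.

Let $\Omega$ be the event that $\sum_i\tau_i>(1+\eps)G$. Chebyshev's inequality gives $\Pr[\Omega]\le5G/(\eps G/2)^2=20\eps$. We claim that the total score of the stream is always at least
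\[
\sum_{i=1}^G\big(\varphi(R_i)-e^C\Lambda_i\big)-CG\cdot\mathbf 1_\Omega .
\]
Each term of the sum is nonpositive, so this is clear if the stream is faulty or $\Omega$ occurs. Otherwise every $R_i$ is covered, and the readings define a way of cutting the stream with $B_i\supseteq R_i\setminus W_i$. The claim then follows because $v\mapsto\max(\ln v,-C)$ is nondecreasing and $e^C$-Lipschitz.

The expected score per seat of a main stream is therefore at least $\ln\theta-\eps-20C\eps-2e^CG/y_c$. There are at most $y_c$ such seats. At most $2\eps y_c+G+1$ seats have no main stream, and each has score $-C$. The lemma follows, since $e^CG=O(\eps^{-5})$.
\end{proof}

\begin{lemma}\label{lem:deficit}
Every seat has $\Ex Z\le2\eps$.
\end{lemma}

\begin{proof}
Write $f=f_c$, $\delta=\delta_c$ and $T=\eps\gamma_c$. The items with $f(j)>\delta$ have total $x_{cj}$ below $y_c$, and the lot is trimmed. So at a covered set $R$ with $f(R)<T/8$,
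\[
\sum_{j:\,f(j)\le\delta}\frac{x_{cj}}{y_c}f(j\mid R)\ge1-f(R)-\theta\ge\frac14 .
\]
Follow the sets $R_s$ of the reserve stream, and stop if $R_s$ is uncovered or $f(R_s)\ge T/8$. We have $1-e^{-w}\ge\theta w$ on $[0,1]$ and $\theta/4>0.15$. Hence $\exp\big((0.15s-f(R_s))/\delta\big)$ is a supermartingale up to this stopping time. The probability of not stopping by time $T$ is thus at most $e^{-T/(40\delta)}$. Only in this event can $Z$ be positive, and $Z\le\eps T/(8\delta)$ always. Therefore $\Ex Z\le\frac{\eps T}{8\delta}e^{-T/(40\delta)}\le5\eps/e\le2\eps$.
\end{proof}

We have $\sum_cy_c+\sum_{t,j}z_{tj}=n$ and $N=O(\eps^6n)$. Adding Lemmas~\ref{lem:plan}--\ref{lem:deficit} and using property 2 of Lemma~\ref{lem:normal} gives
\begin{equation}\label{eq:EY}
\Ex Y\ge L+n\ln\theta-O\big(\eps\ln(1/\eps)\big)\,n .
\end{equation}

\subsection{Polynomial Time Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
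Try every integer multiple $L$ of $\ln(1+\eps)$ between $n\ln\min\mathcal V$ and $n\ln\max\mathcal V$. For each $L$, run the ellipsoid method \cite{GLS} on the polytope of solutions of \eqref{eq:LP} with value at least $L$. After the objective is divided by $\ln(1+\eps)$, all its constraints are rational and of polynomial size.

At a queried point, first check all constraints other than the covering constraints. If they hold, apply Lemma~\ref{lem:normal} and run \textsc{StreamRounding} polynomially many times, independently. If an uncovered set is reported, property 3 of Lemma~\ref{lem:normal} gives a violated constraint, which we return to the ellipsoid method. Otherwise we accept the point and go on to the next $L$. At the end we output the best allocation found. All of this takes polynomial time.

We always have $Y\le n\ln u_{\max}$. By \eqref{eq:EY} and Markov's inequality applied to $n\ln u_{\max}-Y$, a single run has $Y\ge\Ex Y-\eps n$ with at least inverse polynomial probability. So, with high probability, every point at which we round has such a run.

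By Lemma~\ref{lem:relax}, the polytope is nonempty for some $L\ge\OPT-\eps n$ that we try. All returned inequalities are valid, so for this $L$ the ellipsoid method must end by accepting a point. No run at that point has a faulty stream. By Lemma~\ref{lem:det} and \eqref{eq:EY}, one of these runs returns an allocation that attains \eqref{eq:goal}. Dividing by $n$ and exponentiating proves the theorem.
\end{proof}

\end{document}
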